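\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\newcommand{\calo}{\mathcal{O}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Tay}{Tay}

\title[Rees algebras on singular schemes]{Rees algebras on singular schemes: differential operators and integral dependence}
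\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a scheme of finite type over a field. For a Rees algebra $\G$ over $V$, let $G(\G)$ be the smallest extension of $\G$ which is closed under differential operators. Villamayor proved that, when $V$ is smooth over a perfect field, $G$ takes a finite extension $\G_1\subset\G_2$ to a finite extension.

We remove the hypothesis of smoothness in characteristic zero. For every $V$, the ideal of the singular locus multiplies $G(\G_2)$ into the integral closure of $G(\G_1)$. If $V$ is reduced and $G(\G_1)$ is finitely generated, then $G(\G_1)\subset G(\G_2)$ is finite. In any characteristic, we extend Villamayor's statement unchanged to tame quotient singularities. A normal hypersurface shows that the ideal of the singular locus cannot be omitted, and a toric hypersurface shows that our first two statements fail in every positive characteristic.
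\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $R$ be an algebra of finite type over a field $k$, and let $\Diff^r(R)$ be the module of $k$-linear differential operators of order at most $r$, in the sense of Grothendieck. A graded $R$-subalgebra $\G=\bigoplus_{n\geq0}I_nW^n$ of $R[W]$ can be enlarged in two ways. One can pass to its integral closure $\overline{\G}$ in $R[W]$. One can also pass to the smallest Diff-algebra $G(\G)$ containing it, where a Diff-algebra is one in which $D(I_n)\subset I_{n-r}$ for all $D\in\Diff^r(R)$.

The Main Theorem of \cite{V} relates the two constructions when $R$ is smooth over a perfect field: if $\G_1\subset\G_2$ is a finite extension of Rees algebras, then so is $G(\G_1)\subset G(\G_2)$.

Both constructions make sense on singular schemes, and our purpose is to find what the theorem becomes there. Let $V$ be any scheme of finite type over a field of characteristic zero, and let $\fs\subset\calo_V$ be the radical ideal of its non-smooth locus. Main Theorem \ref{main} says that
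\[
\fs\cdot G(\G_2)\subset\overline{G(\G_1)}
\]
for every integral extension $\G_1\subset\G_2$. The same ideal $\fs$ serves for all algebras and in all degrees, and $\fs=\calo_V$ when $V$ is smooth. The theorem also says that $G(\G_1)\subset G(\G_2)$ is finite as soon as $V$ is reduced and $G(\G_1)$ is finitely generated. For instance, on a reduced scheme
\[
D(\overline{I^n})\subset\overline{I^{n-r}}
\]
for every ideal $I$ and every operator $D$ of order at most $r$.

One would like to drop the factor $\fs$, at least for normal varieties. Theorem \ref{quot} does so for tame quotient singularities, over any field. Theorem \ref{normal} shows that it cannot be done in general: on the normal hypersurface
\[
ab+y^6+z^6+x^2y^4z^4=0,
\]
in characteristic zero, the finite extension $R[x^2W^6]\subset R[xW^3]$ is not even integral after applying $G$. The hypotheses on the characteristic and on reducedness are also necessary (Examples \ref{charp} and \ref{nonred}).

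The difficulty in the singular case is that differential operators are no longer generated by the coefficients of a Taylor homomorphism. Their ring need not be finitely generated \cite{BGG}, and they need not extend to the normalization: $\partial_t^2-2t^{-1}\partial_t$ acts on $k[t^2,t^3]$ but not on $k[t]$ (see \cite{SS}). We use the powers of an operator instead. If an operator increases the spectral seminorm of a filtration, and is bounded for it, then in characteristic zero its powers increase that seminorm exponentially. This turns out to be incompatible with preserving the filtration.

Section 2 fixes the language and reviews the smooth case. Section 3 contains the estimate just described, and Section 4 the proof of the Main Theorem. Quotient singularities are treated in Section 5, the counterexamples in Section 6, and some consequences in Section 7.

The smooth case was studied independently by Kawanoue \cite{K}, who also allows filtrations that are not finitely generated. It is closely related to Hironaka's finite presentation theorem \cite{H}. Bravo, Garc\'ia-Escamilla and Villamayor \cite{BGV} later showed that $\overline{G(\G)}$ is the canonical representative of the weak equivalence class of $\G$. Abad \cite{A} developed differential saturation of ideals on regular varieties over non-perfect fields. These results concern regular ambient schemes. The closest result we know for singular rings is Seidenberg's theorem \cite{S}, by which Hasse--Schmidt derivations, and hence derivations in characteristic zero, extend to the complete integral closure of a domain. Lemmas \ref{taylor} and \ref{deriv} are variants of his argument. The two constructions of seminorms in \ref{semi} are standard in non-archimedean analysis \cite{BGR}.

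\section{Graded rings and Diff-algebras over singular schemes}

\begin{parrafo}\label{graded}
Let $R$ be of finite type over a field $k$. By a \emph{graded algebra} over $R$ we mean a graded $R$-subalgebra $\G=\bigoplus_{n\geq0}I_nW^n$ of $R[W]$. We set $I_n=R$ for $n\leq0$. It is a \emph{Rees algebra} if it is finitely generated over $R$. Its integral closure $\overline{\G}$ in $R[W]$ is again graded \cite[Theorem 2.3.2]{HS}.
\end{parrafo}

\begin{definition}
A graded algebra is a \emph{Diff-algebra} if $D(I_n)\subset I_{n-r}$ for all $n,r\geq0$ and all $D\in\Diff^r(R)$. We denote by $G(\G)$ the intersection of all Diff-algebras containing $\G$.
\end{definition}

The ideals of a Diff-algebra decrease, since the identity lies in $\Diff^1(R)$. The Rees ring $R[IW]$ of an ideal is a Diff-algebra, because $D(I^n)\subset I^{n-r}$. We do not ask Diff-algebras to be finitely generated, since $G(\G)$ may fail to be so even for a Rees algebra over a normal domain (Theorem \ref{normal}).

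\begin{parrafo}\label{ext}
Set $u=W^{-1}$ and $C=R[W,u]$. Operators on $R$ act on $C$ coefficientwise, with the same order. The assignment
\[
\cH\longmapsto A=\cH[u]=\bigoplus_{n\in\Z}I_nW^n
\]
identifies Diff-algebras with the graded rings $R[u]\subset A\subset C$ which are stable under $u^rD$ for all $r$ and all $D\in\Diff^r(R)$. The integral closure $\overline A$ of $A$ in $C$ agrees with $\overline{\cH}$ in positive degrees. Indeed, a homogeneous equation of integral dependence for an element of positive degree involves no negative degrees.
\end{parrafo}

\begin{lemma}\label{etale}
If $R\to R'$ is \'etale, then $G(\G)R'=G(\G R')$.
\end{lemma}

\begin{proof}
Operators on $R$ extend uniquely to $R'$, and $\Diff^r(R')=R'\otimes_R\Diff^r(R)$ (see \cite[Section 2]{BJN}). So the contraction of a Diff-algebra over $R'$ is a Diff-algebra over $R$, which gives one inclusion. Conversely, let $\bigoplus I_nW^n$ be a Diff-algebra over $R$. For $D'\in\Diff^r(R')$ and $a\in R'$, the operator $D'\circ a$ is an $R'$-linear combination of elements of $\Diff^r(R)$. Hence $D'(aI_n)\subset I_{n-r}R'$, which gives the other inclusion.
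\end{proof}

In particular $G$ commutes with restriction to open sets. So it is defined for quasi-coherent graded algebras over any scheme of finite type over $k$.

\begin{lemma}\label{taylor}
Let $A\subset C$ be any rings, and let $\tau:C\to C[[U_1,\dots,U_d]]$ be a ring homomorphism with $\tau(A)\subset A[[U]]$. Suppose that $F\in C$ is integral over $A$, and that all but finitely many coefficients of $\tau(F)$ lie in $A$. Then all coefficients of $\tau(F)$ are integral over $A$.
\end{lemma}

\begin{proof}
Suppose not. By the valuative criterion there are a homomorphism $\phi$ from $C$ to a field, and a valuation ring $O\supset\phi(A)$ of that field, such that some coefficient of $\phi\tau(F)$ is not in $O$. There are finitely many such coefficients; let $a$ be one of least value. Then $a^{-1}\phi\tau(F)$ lies in $O[[U]]$, and its reduction $\Phi\in\kappa[[U]]$ over the residue field $\kappa$ is nonzero. Apply $\phi\tau$ to a monic equation of degree $N$ for $F$, and divide by $a^N$. This gives $\Phi^N=0$, a contradiction.
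\end{proof}

We now recover the smooth case, which is due to Villamayor \cite{V} for perfect $k$ (see also \cite{K}). The notation of the proof will be used again in Section 5.

\begin{corollary}\label{smooth}
Let $R$ be smooth over $k$. The integral closure of a Diff-algebra is a Diff-algebra, and $G$ takes Rees algebras to Rees algebras. Hence $G$ preserves finite extensions of Rees algebras.
\end{corollary}

\begin{proof}
We may assume that $R$ is \'etale over $k[x_1,\dots,x_d]$. Let $\Tay:R\to R[[U]]$ be the unique $k$-algebra homomorphism which lifts the identity and maps $x_i$ to $x_i+U_i$. Write $\Tay(f)=\sum\Delta^\alpha(f)U^\alpha$. The $\Delta^\alpha$ with $|\alpha|\leq r$ form a basis of $\Diff^r(R)$, and $\Delta^\alpha\Delta^\beta$ is an integer multiple of $\Delta^{\alpha+\beta}$ \cite[16.11.2]{EGA}. Define a ring homomorphism $\tau:C\to C[[U]]$ by
\begin{equation}\label{tau}
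\tau(fW^n)=\sum_\alpha\Delta^\alpha(f)W^{n-|\alpha|}U^\alpha.
\end{equation}
The coefficients with $|\alpha|\geq n$ lie in $R[u]$. A graded ring $R[u]\subset A\subset C$ corresponds to a Diff-algebra if and only if $\tau(A)\subset A[[U]]$. So the first assertion follows from Lemma \ref{taylor}. If $F_1,\dots,F_s$ are homogeneous generators of $\G$, the same criterion shows that $G(\G)[u]$ is generated over $R[u]$ by the coefficients of the $\tau(F_i)$. This proves the second assertion.
\end{proof}

\section{On seminorms and differential operators}

\begin{parrafo}\label{semi}
In this section $B$ is an arbitrary $\Q$-algebra. A \emph{seminorm} is a function $|\cdot|:B\to\mathbb{R}_{\geq0}$ such that
\[
|0|=0,\qquad |f+g|\leq\max(|f|,|g|),\qquad |fg|\leq|f||g|,
\]
and $|q|\leq1$ for all $q\in\Q$. Thus $|qf|=|f|$ for $q\in\Q\setminus\{0\}$, and $|f+g|=|f|$ whenever $|g|<|f|$. A seminorm is \emph{power-multiplicative} if $|f^N|=|f|^N$ for all $f$ and all $N\geq1$. An additive map $T:B\to B$ is \emph{bounded} if $|Tf|\leq M|f|$ for some $M$ and all $f$. The least such $M\geq0$ is its \emph{norm}.

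We use two constructions from \cite[1.3.2]{BGR}. The \emph{spectral seminorm}
\[
\rho(f)=\lim_{N}|f^N|^{1/N}
\]
is a power-multiplicative seminorm with $\rho\leq|\cdot|$. If $\rho(h)>0$, then the decreasing limit
\[
\rho_h(f)=\lim_{N}\rho(fh^N)/\rho(h)^N
\]
is a power-multiplicative seminorm with
\[
\rho_h\leq\rho,\qquad\rho_h(1)=1,\qquad\rho_h(hf)=\rho(h)\rho_h(f).
\]

For $g\in B$ write $\ad_gT=T\circ g-g\circ T$. The maps $\ad_g$ commute with each other. A differential operator of order at most $r$ is an additive map killed by every product of $r+1$ of them.
\end{parrafo}

\begin{lemma}\label{interp}
Let $T$ have order at most $r$. For each $l\geq0$ there are integers $n_i$ such that, for all $f,h\in B$,
\begin{equation}\label{eqinterp}
h^{l+r}\,T(f)=\sum_{i=0}^rn_i\,h^{r-i}\,T(h^{l+i}f).
\end{equation}
If $T$ is bounded for $\rho$, then it is bounded for every $\rho_h$.
\end{lemma}

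\begin{proof}
Let $X$ and $Y$ denote composition with $h$ on the left and on the right. They commute, and $(X-Y)^{r+1}$ kills $T$. Modulo $(X-Y)^{r+1}$, the binomial expansion of $X^{l+r}=(Y+(X-Y))^{l+r}$ is a form of degree $l+r$ divisible by $Y^l$. This is (\ref{eqinterp}). For the last assertion apply $\rho$, divide by $\rho(h)^{l+r}$, and let $l\to\infty$.
\end{proof}

\begin{lemma}\label{deriv}
A derivation $\xi$ which is bounded for $|\cdot|$ is bounded for $\rho$, and hence for every $\rho_h$.
\end{lemma}

\begin{proof}
Let $M$ be strictly larger than the norm of $\xi$, and set
\[
\mu(f)=\max_{j\geq0}\rho(\xi^jf)/M^j .
\]
The terms tend to zero, and $\mu(f)\leq|f|$. Suppose that $\mu(f)>0$, and let $j$ be the least index attaining the maximum. By the Leibniz rule, $\xi^{jN}(f^N)$ is a positive integer multiple of $(\xi^jf)^N$, plus integer multiples of products $\prod_{i=1}^N\xi^{j_i}f$ with $\sum j_i=jN$ and some $j_i<j$. These products have strictly smaller $\rho$ than $(\xi^jf)^N$. Hence $\mu(f)^N\leq\mu(f^N)\leq|f^N|$ for all $N$. It follows that $\mu\leq\rho$, and so $\rho(\xi f)\leq M\rho(f)$.
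\end{proof}

An operator of higher order need not be bounded for $\rho$. The next result says that, where it is bounded, it has the expected bound.

\begin{proposition}\label{key}
Let $T$ be a differential operator on $B$ with $|Tf|\leq|f|$ for all $f$. Let $\rho(h)>0$, and suppose that $T$ is bounded for $\sigma=\rho_h$. Then $\sigma(Tf)\leq\sigma(f)$ for all $f$.
\end{proposition}

\begin{proof}
\emph{Step 1: rescaling.} Consider the group ring of finite sums $F=\sum f_tZ^t$, with $t\in\mathbb{R}$ and $f_t\in B$. Extend $T$ coefficientwise, and extend each seminorm by the rule $|F|=\max_t2^t|f_t|$. The extension of $\rho$ is power-multiplicative: take the least $t$ attaining the maximum, and look at the coefficient of $Z^{Nt}$ in $F^N$. So it is at most the spectral seminorm of the extension of $|\cdot|$, and the ultrametric inequality gives equality. The extension of $\rho_h$ is then the new $\rho_h$. Thus we may replace $B$ by this ring.

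Let $B^\circ=\{f:\sigma(f)\leq1\}$, and let $\|\cdot\|$ denote norms of operators with respect to $\sigma$. All operators $S$ below are bounded and commute with the $Z^t$. For them $\|S\|=\sup_{f\in B^\circ}\sigma(Sf)$.

\emph{Step 2: choice of a test element.} Let $T$ have order at most $r$, and suppose that $M=\|T\|>1$. Set
\[
M_j=\sup\{\|\ad_{g_1}\cdots\ad_{g_j}T\|:g_1,\dots,g_j\in B^\circ\}.
\]
Then $M=M_0\geq M_1\geq\dots\geq M_{r+1}=0$. Let $m\leq r$ be the largest index with $M_m=M$, and put $L=M_{m+1}<M$. For $S=\ad_{g_1}\cdots\ad_{g_m}T$, with all $g_i\in B^\circ$, we have $S(f)-S(1)f=(\ad_fS)(1)$. Therefore
\begin{equation}\label{almostmult}
\|S-S(1)\|\leq L,
\end{equation}
and the supremum of the numbers $\sigma(S(1))$ is $M$.

The element $S(1)$ is a symmetric multi-additive function of $g_1,\dots,g_m$. By the polarization identity, the supremum does not change if we require $g_1=\dots=g_m$. So there is $g\in B^\circ$ such that, writing $T_j=\ad_g^jT$, $a=T_m(1)$ and $\alpha=\sigma(a)$, we have
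\[
1<\alpha\leq M,\qquad LM^r<\alpha^{r+1}.
\]
In particular $L<\alpha$, and $\|T_m\|\leq\alpha$ by (\ref{almostmult}).

\emph{Step 3: the powers of $T$ are large.} Since $\ad_g$ is a derivation of the ring of operators,
\[
\ad_g^{mN}(T^N)=\sum_{j_1+\dots+j_N=mN}\frac{(mN)!}{j_1!\cdots j_N!}\,T_{j_1}\cdots T_{j_N}.
\]
Consider a nonzero term in which not all $j_i$ equal $m$. Say that $p\geq1$ of the indices are larger than $m$, and $q$ are smaller. All indices are at most $r$, so $q\leq rp$. The norm of this term is at most
\[
L^pM^q\alpha^{N-p-q}\leq\alpha^N\left(LM^r/\alpha^{r+1}\right)^p<\alpha^N.
\]
For the remaining term, (\ref{almostmult}) gives $\|T_m^N-a^N\|\leq L\alpha^{N-1}<\alpha^N$. As $\sigma(a^N)=\alpha^N$, and positive integer factors do not change $\sigma$, we obtain
\[
\sigma\big(\ad_g^{mN}(T^N)(1)\big)=\alpha^N.
\]
Now expand the commutator and use $\sigma(g)\leq1$. For each $N\geq1$ we find $j$ with
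\begin{equation}\label{lower}
0\leq j\leq rN,\qquad\sigma(T^N(g^j))\geq\alpha^N.
\end{equation}

\emph{Step 4: the powers of $T$ are small.} Fix $\lambda>1$ with $\lambda^{2r}<\alpha$. Since $\sigma(g)\leq1$, there is $l$ with $\rho(gh^l)<\lambda\rho(h)^l$. By the definition of $\rho$ there is a constant $K$ such that
\[
|h^i|\leq K\lambda^i\rho(h)^i,\qquad|(gh^l)^j|\leq K\lambda^j\rho(h)^{lj}\qquad(i,j\geq0).
\]
The operator $T^N$ has order at most $rN$, so (\ref{eqinterp}) gives
\[
h^{lj+rN}\,T^N(g^j)=\sum_{i=0}^{rN}n_i\,h^{rN-i}\,T^N\big(h^i(gh^l)^j\big).
\]
Apply $\sigma$, and use $\sigma(T^Nf)\leq|T^Nf|\leq|f|$ on the right. The powers of $\rho(h)$ cancel, and
\[
\sigma(T^N(g^j))\leq K^2\lambda^{rN+j}\leq K^2\lambda^{2rN}\qquad(0\leq j\leq rN).
\]
This contradicts (\ref{lower}) for large $N$.
\end{proof}

\begin{corollary}\label{keycor}
Let $T$ be a differential operator with $|Tf|\leq|f|$ for all $f$. Let $c\in B$, and suppose that some $c^eT$ lies in the ring of operators generated by $B$ and by derivations which are bounded for $|\cdot|$. If $f\in B$ satisfies $\sup_j\rho(cf^j)<\infty$, then
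\[
\rho\big(c\,(Tf)^N\big)\leq\rho(c)\quad\text{for all }N\geq0.
\]
\end{corollary}

\begin{proof}
Set $h=c(Tf)^N$. We may assume that $\rho(h)>0$; let $\sigma=\rho_h$. The operator $h^eT$ lies in the ring of the statement, so it is bounded for $\sigma$ by Lemma \ref{deriv}. Multiplication by $h$ scales $\sigma$ by the constant $\rho(h)$, so $T$ is bounded for $\sigma$. By Proposition \ref{key}, $\sigma(Tf)\leq\sigma(f)$. Moreover
\[
\rho(h)\sigma(f)^j=\sigma(hf^j)\leq\rho(cf^j)\,\rho((Tf)^N)
\]
is bounded in $j$, so $\sigma(f)\leq1$. Hence $\rho(h)=\sigma(h)\leq\sigma(c)\leq\rho(c)$.
\end{proof}

\section{On Diff-algebras and integral closures in characteristic zero}

\begin{parrafo}\label{star}
Let $R$ be of finite type over a field $k$ of characteristic zero. Fix $c\in R$ such that $R_c$ is smooth over $k$. Let $\cH$ be a Diff-algebra, and let $A\subset\overline A\subset C$ be as in \ref{ext}. Set
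\[
A^*=\{F\in C:\ cF^N\in\overline A\ \text{ for all }N\geq0\}.
\]
If $F,F'\in A^*$, then all products $c^2F^iF'^j$ lie in $\overline A$. So the squares of $c(F+F')^N$ and of $c(FF')^N$ lie in $\overline A$, and therefore so do these elements. Thus $A^*$ is a ring containing $\overline A$. Its homogeneous elements of non-negative degree span a graded algebra $\cH^*$, and
\begin{equation}\label{sandwich}
c\,\cH^*\subset\overline{\cH}\subset\cH^*.
\end{equation}
\end{parrafo}

\begin{theorem}\label{starDiff}
$\cH^*$ is a Diff-algebra.
\end{theorem}

\begin{proof}
Fix $r\geq1$, and let $\cT$ be the set of operators $u^sD$ with $0\leq s\leq r$ and $D\in\Diff^s(R)$. They preserve $A$, and we must show that they preserve $A^*$. Write $\overline A=\bigoplus_{n\in\Z}J_nW^n$.

\emph{Step 1: derivations.} Let $\xi$ be a $k$-derivation of $R$. Lemma \ref{taylor}, applied to $\tau=\sum_j(u\xi)^jU^j/j!$, shows that $u\xi$ preserves $\overline A$. That is, $\xi(J_n)\subset J_{n-1}$.

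The $R$-module $\Diff^s(R)$ is finitely generated. Since $R_c$ is smooth and of characteristic zero, its localization at $c$ is spanned by products of at most $s$ derivations of $R$. So there is $e\geq0$ with the following property: for every $T\in\cT$, the operator $c^eT$ is an $R[u]$-linear combination of products of at most $r$ derivations of the form $u\xi$.

\emph{Step 2: an auxiliary ring.} Put $m=e+r$. Let $\ft$ be the ideal of elements of $C$ killed by a power of $c$, and consider the rings
\[
A_0=R[u]\oplus\bigoplus_{n\geq1}c^{mn}J_nW^n,\qquad A_1=A\cdot A_0+\ft\ \subset\ \overline A+\ft.
\]
We claim that every $T\in\cT$ preserves $A_1$. It preserves $A$, and it preserves $\ft$ by (\ref{eqinterp}). It remains to consider $T(aF)$ for $a\in A$ and $F\in c^{mn}J_nW^n$, $n\geq1$. By Step 1 and the Leibniz rule, $c^e(T(aF)-FT(a))$ is a sum of terms
\[
a'\cdot(u\xi_1)\cdots(u\xi_j)(F),\qquad a'\in A,\quad1\leq j\leq r.
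\]
The second factor lies in $c^{mn-j}J_{n-j}W^{n-j}$. This is contained in $c^eA_0$, because
\[
mn-j-e\geq m(n-1)\geq m\cdot\max(n-j,0).
\]
Hence $T(aF)-FT(a)\in A\cdot A_0+\ft$, and the claim follows.

\emph{Step 3: a seminorm.} Let $B$ be the ring of those $F\in C$ with $c^jF\in A_1$ for some $j$. It contains $\overline A$, and hence $A^*$. Let $\fb=(u,c)A_1$. Every element of $C$ is multiplied into $R[u]$ by a power of $u$. So for $F\in B$ we have $\fb^jF\subset A_1$ for some $j$, and we can define
\[
\nu(F)=\sup\{j\in\Z:\ \fb^iF\subset\fb^{i+j}\text{ for all large }i\},\qquad|F|=2^{-\nu(F)}.
\]
This is a seminorm on $B$. It is at most $1$ on $A_1$, and $|c|\leq1/2$.

Each $T\in\cT$ commutes with $u$, and $T\circ c-c\circ T=uT'$ for some $T'\in\cT$. By induction, if $\mu$ is a monomial of degree $i$ in $u$ and $c$, there are expressions
\[
T\circ\mu=\sum\mu'\circ T',\qquad\mu\circ T=\sum T''\circ\mu'',
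\]
where $T',T''\in\cT$ and $\mu',\mu''$ are monomials of degree $i$. The first, together with Step 2, shows that the operators in $\cT$ preserve every power of $\fb$. The second then shows that $\fb^iF\subset\fb^{i+j}$ implies $\fb^i\,T(F)\subset\fb^{i+j}$. So $T(B)\subset B$, and $|TF|\leq|F|$ for all $F\in B$. This applies in particular to the derivations $u\xi$. By Step 1, the hypotheses of Corollary \ref{keycor} on $T$ and $c$ are satisfied.

\emph{Step 4: conclusion.} Let $F\in A^*$ and $T\in\cT$. Each $cF^j$ is integral over $A$. Its powers then lie in a finite $A$-submodule of $B$, so $\rho(cF^j)\leq1$. Set $Y=c\,(TF)^N$. Corollary \ref{keycor} gives $\rho(Y)\leq\rho(c)<1$. Hence $|Y^l|\leq1$ for some $l\geq1$, and $Y^l\fb^i\subset\fb^i$ for large $i$.

The $A_1$-module $\fb^i$ is finitely generated and contains the unit $u^i$ of $C$. By the determinant trick, $Y$ is integral over $A_1$. So $P(Y)\in\ft$ for some monic polynomial $P$ over $\overline A$. Since $c$ divides $Y$, we get $Y^jP(Y)=0$ for large $j$. Thus $Y\in\overline A$. As $N$ was arbitrary, $TF\in A^*$.
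\end{proof}

\begin{theorem}[Main Theorem]\label{main}
Let $V$ be a scheme of finite type over a field of characteristic zero, and let $\fs\subset\calo_V$ be the radical ideal of its non-smooth locus. Let $\G_1\subset\G_2$ be an integral extension of graded algebras over $V$, for example a finite extension of Rees algebras.

{\rm 1)} $\fs\cdot G(\G_2)\subset\overline{G(\G_1)}$.

{\rm 2)} Suppose that $V$ is reduced and that $G(\G_1)$ is finitely generated. Then $\overline{G(\G_1)}$ is a Diff-algebra, and $G(\G_1)\subset G(\G_2)$ is a finite extension of Rees algebras.
\end{theorem}

\begin{proof}
We may assume that $V=\Spec R$. Put $\cH=G(\G_1)$. For $c\in\fs$ the ring $R_c$ is smooth, so the algebra $\cH^*$ defined by $c$ is a Diff-algebra. It contains $\overline{\cH}\supset\G_2$, and therefore it contains $G(\G_2)$. Now 1) follows from (\ref{sandwich}).

In case 2) the smooth locus is dense, so we can choose $c\in\fs$ to be a non-zero divisor. The rings $\cH\subset R[W]$ and $A\subset C$ are reduced and of finite type over $k$. Hence $\overline{\cH}$ is finite over $\cH$, and $\overline A$ is finite over $A$. For $F\in A^*$, multiplication by $c$ embeds $A[F]$ in the noetherian $A$-module $\overline A$. So $F$ is integral over $A$, and $\cH^*=\overline{\cH}$. Thus $\overline{\cH}$ is a Diff-algebra, and $G(\G_2)$ is an $\cH$-submodule of the finite module $\overline{\cH}$.
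\end{proof}

\section{On quotient singularities}

\begin{parrafo}
In this section $k$ is any field. We say that a scheme $V$ of finite type over $k$ has \emph{tame quotient singularities} if it has an \'etale covering by affine schemes, each of which is \'etale over some $\Spec k[x_1,\dots,x_d]^\Gamma$. Here $\Gamma\subset GL_d(k)$ is a finite group without pseudo-reflections, whose order is invertible in $k$. Smooth schemes correspond to trivial groups. The comparison of operators on a quotient and on its cover, with which the next proof begins, is classical (see \cite{Kan}).
\end{parrafo}

\begin{theorem}\label{quot}
Let $V$ have tame quotient singularities. Then $G(\G)$ is a Rees algebra for every Rees algebra $\G$ over $V$. If $\G_1\subset\G_2$ is a finite extension of Rees algebras, so is $G(\G_1)\subset G(\G_2)$.
\end{theorem}

\begin{proof}
By Lemma \ref{etale} and faithfully flat descent, we may assume that $V=\Spec R$ with $R$ \'etale over $k[x]^\Gamma$. Set $S=R\otimes_{k[x]^\Gamma}k[x]$. Then $S$ is \'etale over $k[x]$ and finite over $R$, and $S^\Gamma=R$.

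The map $R\to S$ is \'etale outside a closed set of codimension at least two, and $\Diff^r(S)$ is a free module over the normal ring $S$. So every $D\in\Diff^r(R)$ extends to an element of $\Diff^r(S)$. Let $\cH=G(\G S)$, computed over $S$; it is a Rees algebra by Corollary \ref{smooth}. Then $\cH\cap R[W]$ is a Diff-algebra over $R$, so $G(\G)\subset\cH$.

We claim that $\cH$ is integral over $G(\G)$. Put $A=G(\G)[u]$, and let $\tau$ be the homomorphism (\ref{tau}) for $S$. The ring $S[u]$ is integral over $A$. So it suffices to prove that the coefficients of $\tau(F)$ are integral over $A$, for each homogeneous $F\in\G$.

For $\gamma\in\Gamma$, let $\gamma_U$ act on power series by transforming the $U_i$ as $\gamma$ transforms the $x_i$, and fixing the coefficients. By its uniqueness, $\Tay$ is equivariant for the simultaneous action on $S$ and on the $U_i$. Hence, for $f\in R$,
\[
\sum_{\gamma}\gamma_U\Tay(f)=\sum_\alpha\Big(\sum_\gamma\gamma(\Delta^\alpha f)\Big)U^\alpha.
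\]
The trace $\sum\gamma:S\to R$ is $R$-linear, so $f\mapsto\sum_\gamma\gamma(\Delta^\alpha f)$ belongs to $\Diff^{|\alpha|}(R)$. Applying this to the powers of $F$ gives
\begin{equation}\label{powersums}
\sum_\gamma\big(\gamma_U\tau(F)\big)^N\in A[[U]]\qquad(N\geq1).
\end{equation}

Suppose that some coefficient of $\tau(F)$ is not integral over $A$. All but finitely many coefficients lie in $S[u]$. So we can choose $\phi$, $O$ and $a$ as in the proof of Lemma \ref{taylor}, and obtain a nonzero reduction $\Phi\in\kappa[[U]]$ of $a^{-1}\phi\tau(F)$. Apply $\phi$ to (\ref{powersums}) and divide by $a^N$. This gives $\sum_\gamma(\gamma_U\Phi)^N=0$ for all $N\geq1$. Each element of the orbit of $\Phi$ occurs here with the same multiplicity, which divides $|\Gamma|$ and so is invertible in $\kappa$. The elements of the orbit are distinct nonzero elements of a domain, so the Vandermonde determinant gives a contradiction. This proves the claim.

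Now $\cH$ is finitely generated over $R$ and finite over $G(\G)$. By the Artin--Tate lemma, $G(\G)$ is finitely generated. Finally, let $\G_1\subset\G_2$ be finite. Then $G(\G_2)$ lies in $G(\G_2S)$, which is finite over $G(\G_1S)$ by Corollary \ref{smooth}, and hence finite over the noetherian ring $G(\G_1)$.
\end{proof}

\section{On the hypotheses of the Main Theorem}

\begin{example}\label{charp}
\emph{Both parts of Theorem \ref{main} fail in every characteristic $p>0$.} Let
\[
R=k[x_1,\dots,x_{2p},z]/(z^p-x_1\cdots x_{2p}),\qquad I=(x_1,\dots,x_{2p}).
\]
This is a normal toric ring. The Rees ring $\G_1=R[IW]$ is a finitely generated Diff-algebra. The algebra $\G_2=\G_1[zW^2]$ is finite over it, since $(zW^2)^p=\prod(x_iW)$. But $\partial_z$ is a derivation of $R$, so $W\in G(\G_2)$ and $G(\G_2)=R[W]$. As $\bigcap_n\overline{I^n}=0$, no nonzero element of $R$ multiplies $G(\G_2)$ into $\overline{G(\G_1)}$.
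\end{example}

\begin{example}\label{nonred}
\emph{Part 2) fails for non-reduced schemes.} Let $R=k[x]/(x^2)$, $\G_1=R$ and $\G_2=R[xW^3]$. The linear map with $1\mapsto0$ and $x\mapsto1$ has order at most two. So $G(\G_1)=R$, while $G(\G_2)=R[W]$.
\end{example}

\begin{parrafo}\label{mechanism}
From now on $k$ has characteristic zero. Suppose given a maximal ideal $\fm\subset R$, an ideal $\fa\subset\fm$ which is stable under all differential operators, and elements $x\in R$ and $T\in\Diff^2(R)$, such that
\[
x^2\in\fa,\qquad T(x)\notin\fm.
\]
Consider the finite extension $\G_1=R[x^2W^6]\subset\G_2=R[xW^3]$. Then $G(\G_1)$ lies in the Diff-algebra $R\oplus\bigoplus_{n\geq1}\fa W^n$. So the element $T(x)W$ of $G(\G_2)$ is not integral over $G(\G_1)$.

This happens on the tacnode $R=k[x,y]/(y(y-x^2))$, which is the ring of pairs of polynomials in $x$ congruent modulo $x^2$. Its two minimal primes are kernels of localizations, so they are stable under all operators. So is their sum $\fa=(y,x^2)$. The operator $T=x\partial_x^2-\partial_x$ preserves $x^2k[x]$, hence acts on pairs, and $T(x)=-1$. Here $\fs=\fm=(x,y)$, so part 1) of Theorem \ref{main} holds with no ideal larger than $\fs$.

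We now produce the same behavior on a normal variety.
\end{parrafo}

\begin{theorem}\label{normal}
Let $k$ have characteristic zero, and let
\[
R=k[x,y,z,a,b]/(ab+y^6+z^6+x^2y^4z^4).
\]
Then $R$ is a normal domain, and $G(R[xW^3])$ is not integral over $G(R[x^2W^6])$. In particular $G(R[x^2W^6])$ is not finitely generated.
\end{theorem}

\begin{parrafo}\label{polar}
The proof needs a lemma on operators in two variables. Assume that $k$ is algebraically closed, and write
\[
g=y^6+z^6,\qquad h=y^4z^4,\qquad E=y\partial_y+z\partial_z.
\]
Let $\mathcal{D}$ be the ring of differential operators on $k[y,z]$. For a nonzero rational function $f$, let $Q\mapsto[Q,\log f]$ be the derivation of the ring of operators with rational coefficients which kills functions and maps a vector field $\xi$ to $\xi(f)/f$.

In the coordinates $(y,t)$, with $t=z/y$, the old partial derivatives become $\partial_z=y^{-1}\partial_t$ and $\partial_y=y^{-1}(E-t\partial_t)$. Moreover $E$ commutes with $t$ and $\partial_t$. So a nonzero $Q\in\mathcal{D}$ which is homogeneous of degree $\delta$ has a unique expression
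\[
Q=y^\delta\sum_{i=0}^nq_i(t,E)\,\partial_t^i,\qquad q_i\in k[t,E],\quad q_n\neq0.
\]
\end{parrafo}

\begin{lemma}\label{fuchs}
With this notation:

{\rm 1)} $\deg_tq_n\leq\delta+2n$.

{\rm 2)} If $[Q,\log g]\in\mathcal{D}$, then $\delta\geq0$. If in addition $\delta=0$, then $Q\in k[E]$.

{\rm 3)} Let $Q\in\mathcal{D}$ be homogeneous of degree $2$, possibly zero, and let $\beta\in k[E]$. If $[Q,\log g]+\beta(E)\circ(h/g)\in\mathcal{D}$, then $\beta(0)=0$.
\end{lemma}

\begin{proof}
1) In the coordinates $(z,t')$, with $t'=1/t$, we have $y=zt'$ and $\partial_t=-t'^2\partial_{t'}+t'E$. The leading coefficient of $Q$ in these coordinates is $(-1)^nt'^{\,\delta+2n}q_n(1/t',E)$. By symmetry it is a polynomial.

2) Put $\gamma=1+t^6$, so that $g=y^6\gamma$, and put $L=\sum q_i\partial_t^i$. The coefficients of $[Q,\log y]$ are polynomial in $t$. So the hypothesis implies that $[L,\log\gamma]$ has no poles.

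Fix a root $\zeta$ of $\gamma$, and set $w=t-\zeta$ and $\theta=w\partial_w$. Write
\[
L=\sum_{j\in\Z}w^{-j}p_j(\theta),\qquad p_j\in k[E][\theta],\quad\deg_\theta p_j\leq n.
\]
The coefficient of $w^{n-j}$ in $q_n$ is the coefficient of $\theta^n$ in $p_j$. Up to an operator regular at $\zeta$, the commutator $[L,\log\gamma]$ equals $[L,\log w]=\sum w^{-j}p_j'(\theta)$. For $j\geq1$, an operator $w^{-j}p(\theta)$ is regular at $w=0$ exactly when $p$ vanishes at $0,1,\dots,j-1$. Thus $p_j$ has $j$ double zeros, and so $p_j=0$ for $j>n/2$.

It follows that $q_n$ vanishes to order at least $n/2$ at each of the six roots of $\gamma$. By 1) we get $3n\leq\delta+2n$, that is, $n\leq\delta$. So $\delta\geq0$. If $\delta=0$, then $n=0$ and $\deg_tq_0=0$.

3) We have $\beta(E)\circ(h/g)=y^2(t^4/\gamma)\beta(E+2)$. So now
\begin{equation}\label{nopole}
[L,\log\gamma]+\beta(E+2)\,t^4/\gamma\quad\text{has no poles.}
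\end{equation}
At each root of $\gamma$, the new term affects only the condition on $p_1$. Hence, if $n\geq2$, we still have $p_j=0$ for $j>n/2$, and the argument above gives $n\leq\delta=2$. In all cases, then, $L=q_2\partial_t^2+q_1\partial_t+q_0$, where the $q_i$ may vanish. We compute
\[
[L,\log\gamma]=2q_2\frac{\gamma'}{\gamma}\,\partial_t+q_2\Big(\frac{\gamma'}{\gamma}\Big)'+q_1\frac{\gamma'}{\gamma}.
\]
By (\ref{nopole}), $\gamma$ divides $q_2$. By 1), $q_2=\lambda(E)\gamma$ for some $\lambda\in k[E]$. The term of order zero in (\ref{nopole}) then gives
\begin{equation}\label{cong}
\big(q_1-\lambda(E)\gamma'\big)\gamma'+\beta(E+2)\,t^4\equiv0\pmod\gamma.
\end{equation}
Consider the following element of $\mathcal{D}$:
\[
Q'=z^4\partial_y^2+y^4\partial_z^2=y^2\big(\gamma\,\partial_t^2+(2-2E)t^5\partial_t+E(E-1)t^4\big).
\]
Part 1), applied to $Q-Q'\lambda(E)$, shows that $q=q_1-\lambda(E)(2-2E)t^5$ has degree at most $4$ in $t$. Now set $E=-2$, so that $(2-2E)t^5=\gamma'$. After division by $t^4$, (\ref{cong}) becomes
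\[
6t\,q(t,-2)+\beta(0)\equiv0\pmod{1+t^6}.
\]
The left side has degree at most $5$, so it is zero. Its constant term is $\beta(0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{normal}]
Put $\varphi=g+x^2h$ and $F=ab+\varphi$. The polynomial $F$ is irreducible, and the singular locus of the fourfold $F=0$ is the $x$-axis. So $R$ is a normal domain. Let $\fm$ be the ideal of the origin, and set
\[
\fa=\{f\in R:\ D(f)\in\fm\text{ for every differential operator }D\text{ on }R\}.
\]
This is an ideal contained in $\fm$ and stable under all operators. We verify the two conditions of \ref{mechanism}. The last assertion of the theorem then follows from Theorem \ref{main}, 2).

\emph{Step 1: an operator of order two with $T(x)\notin\fm$.} Set $v=9-4x^4y^2z^2$. On the polynomial ring define $T=vT_1+xT_2-x^3y^2z^2T_3$, where
\begin{align*}
T_1&=x\partial_x^2-\partial_x-2(E+3a\partial_a+3b\partial_b)\partial_x+12xh\,\partial_a\partial_b,\\
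T_2&=3z^4\partial_y^2-4x^2y^3z^3\partial_y\partial_z+3y^4\partial_z^2,\\
T_3&=6E-16x\partial_x.
\end{align*}
The Leibniz rule gives
\begin{align*}
[T_1,F]&=-12F\partial_x-4xhE-20xh,\\
[T_2,F]&=4vhE+180h+36x^2y^2z^2g-64x^4y^6z^6,\\
[T_3,F]&=36g+16x^2h.
\end{align*}
Hence $[T,F]=-12vF\partial_x$. So $T$ preserves the ideal $(F)$ and defines an element of $\Diff^2(R)$. It satisfies $T(x)=-9+20x^4y^2z^2\notin\fm$.

\emph{Step 2: a constraint on all operators.} It remains to prove that $D(x^2)\in\fm$ for every $D$. We may assume that $k$ is algebraically closed. Let $S=k[x,y,z]$, and grade $R$ by $\deg a=1$, $\deg b=-1$ and $\deg S=0$. Then $R[a^{-1}]=S[a,a^{-1}]$, and the component of $R$ of degree $-j$ is $\varphi^jSa^{-j}$ for $j\geq0$.

Only the component of $D$ of degree zero contributes to $D(x^2)$ modulo $\fm$, so assume that $D$ has degree zero. On $S[a,a^{-1}]$ it then has the form $\sum_iP_i\cdot(a\partial_a)^i$, where the $P_i$ are differential operators on $S$. Since $D$ preserves $\varphi^jSa^{-j}$, the operator
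\[
\varphi^s\circ\Big(\sum_iP_is^i\Big)\circ\varphi^{-s}
\]
preserves $S$ for $s=0,-1,-2,\dots$. It is a polynomial in $s$, so each of its coefficients preserves $S$. The coefficient of $s$ is $P_1-[P_0,\log\varphi]$. Thus $P=P_0$ satisfies $P(x^2)=D(x^2)$ and
\begin{equation}\label{logcond}
[P,\log\varphi]\ \text{ is a differential operator on }S.
\end{equation}

\emph{Step 3: expansion in $x$.} The polynomial $\varphi$ is homogeneous for $\deg x=-1$ and $\deg y=\deg z=1$. So each homogeneous component of $P$ satisfies (\ref{logcond}). Only the component of degree $2$ contributes to the value of $P(x^2)$ at the origin, and we replace $P$ by it. For $j\geq0$ define $Q_j\in\mathcal{D}$ by
\[
Q_j(f)=P(x^{2j}f)\big|_{x=0}.
\]
It is homogeneous of degree $2-2j$, and it is zero for large $j$. As operators on $k(y,z)[[x]]$, we have $[P,\log\varphi]=[P,\log g]+[P,\ell]$, where $\ell$ is the power series $\log(1+x^2h/g)$. Apply this to $x^{2j}f$ and set $x=0$. By (\ref{logcond}),
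\[
[Q_j,\log g]+\sum_{i\geq1}\frac{(-1)^{i-1}}{i}\,Q_{j+i}\circ(h/g)^i\ \in\ \mathcal{D}\qquad(j\geq0).
\]
Descending induction and Lemma \ref{fuchs}, 2) show that $Q_j=0$ for $j\geq2$, and then that $Q_1=\beta(E)$ for a polynomial $\beta$. The relation for $j=0$ and Lemma \ref{fuchs}, 3) give $\beta(0)=0$. The value of $P(x^2)$ at the origin is $Q_1(1)=\beta(0)$. Hence $x^2\in\fa$.
\end{proof}

\section{Further applications}

Although $G(\G_1)$ and $G(\G_2)$ may have different integral closures, real valuations of the function field do not distinguish them. Let $R$ be a domain, and let $v$ be a real valuation of its field of fractions which is non-negative on $R$. For $\G=\bigoplus I_nW^n$ set $\lambda_v(\G)=\inf_{n\geq1}v(I_n)/n$. This number depends only on $\overline{\G}$.

\begin{corollary}
Let $R$ be a domain of finite type over a field of characteristic zero, and let $\G_1\subset\G_2$ be integral. Then $\lambda_v(G(\G_1))=\lambda_v(G(\G_2))$ for every $v$ as above.
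\end{corollary}

\begin{proof}
Choose $0\neq c\in\fs$. If $fW^n\in G(\G_2)$ with $n\geq1$, then Theorem \ref{main} gives $v(c)+Nv(f)\geq Nn\,\lambda_v(G(\G_1))$ for all $N\geq1$. Divide by $Nn$ and let $N\to\infty$.
\end{proof}

For powers of an ideal, Proposition \ref{key} gives a finer statement, for which $R$ need not be of finite type. Recall the asymptotic Samuel function $\overline\nu_I(f)=\lim\nu_I(f^N)/N$, where $\nu_I(f)=\sup\{n:f\in I^n\}$. In a noetherian ring, $f\in\overline{I^n}$ if and only if $\overline\nu_I(f)\geq n$ \cite[Section 6.9]{HS}.

\begin{corollary}
Let $I$ be a proper ideal of a reduced excellent $\Q$-algebra $R$, and let $D$ be a differential operator on $R$ of order at most $r$. Then
\[
\overline\nu_I(Df)\geq\overline\nu_I(f)-r\qquad\text{for all }f\in R.
\]
In particular $D(\overline{I^n})\subset\overline{I^{n-r}}$ for all $n\geq r$.
\end{corollary}

\begin{proof}
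Let $A=R[IW,u]\subset C=R[W,u]$, and give $C$ the seminorm $|F|=\inf\{2^{-j}:F\in u^jA\}$. Then $\rho(f)=2^{-\overline\nu_I(f)}$ for $f\in R$, and $T=u^rD$ satisfies $|TF|\leq|F|$.

Since $R$ is reduced and excellent, $\overline A$ is finite over $A$. So $u^e\overline A\subset A$ for some $e$. If $\rho(F)<1$, then $F\in\overline A$, and hence $|F|\leq2^e$. Rescaling by powers of $u$, we get $\rho\leq|\cdot|\leq2^{e+1}\rho$. Thus $T$ is bounded for $\rho$. Proposition \ref{key}, with $h=1$, gives $\rho(u^rDf)\leq\rho(f)$, which is the assertion.
\end{proof}

When $I$ is radical, this shows that $\overline{I^n}$ is contained in the differential power
\[
I^{\langle n\rangle}=\{f:\ D(f)\in I\text{ for all }D\text{ of order less than }n\}
\]
studied in \cite{BJN}. The differential powers themselves need not be integrally closed, even in a normal domain. In the ring of Theorem \ref{normal}, the element $x^2$ lies in every $\fm^{\langle n\rangle}$, while $x\notin\fm^{\langle3\rangle}$. Suppose that $\fm^{\langle n\rangle}$ were integrally closed for every $n$. Then $\fa=\bigcap_n\fm^{\langle n\rangle}$ would be integrally closed as well, but this alone gives no contradiction, so we claim the preceding sentence about integral closedness only as a possibility which we have not settled. What the example does prove is that $\fa$ is stable under all differential operators, while its radical is not.

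\end{document}
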